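\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mythm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ag}{\mathfrak g}
\newcommand{\ah}{\mathfrak h}
\newcommand{\Lp}{\mathrm L}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Integrability thresholds for the cohomology of nilpotent groups under $\Lp^p$-measure equivalence}
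\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the real cohomology algebra of a nilpotent group of class $s$, up to degree $k\ge2$, is preserved by $\Lp^p$-measure equivalence as soon as $p\ge(k-1)s+1$. No coboundedness is assumed. For the second Betti number the exponent $s+1$ cannot be lowered below $s$. For all $s\ge3$ and $k\ge2$ we also construct two groups of class $s$, with different $k$-th Betti numbers, that are $\Lp^p$-measure equivalent exactly when $p<k(s+k-1)/(k+1)$.

\vspace*{2mm}\noindent 2020 Mathematics Subject Classification: 37A20, 20F18, 20F65, 20J06.

\vspace*{2mm}\noindent Keywords and Phrases: Measure equivalence, nilpotent groups, cohomology algebra, Betti numbers, Lipschitz extension.
\end{abstract}

\tableofcontents

\section*{Introduction}

Two countable groups are \emph{measure equivalent} (ME) when they act on a common measure space in the way that two lattices act on their ambient group. This relation does not distinguish infinite amenable groups. It starts to see their geometry once the associated cocycles are required to have a finite $p$-th moment, which gives \emph{$\Lp^p$-measure equivalence} ($\Lp^p$-ME) \cite{BFS} and its stronger variant, \emph{$\Lp^p$-orbit equivalence} ($\Lp^p$-OE). Definitions are recalled in Section \ref{S:prelim}.

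For finitely generated nilpotent groups the case $p=1$ is understood. By Austin \cite{Au} and Pansu \cite{Pa}, $\Lp^1$-ME groups have the same associated Carnot group. Delabie, Llosa Isenrich and Tessera \cite{DLT} proved that, conversely, such groups are $\Lp^p$-OE for some $p>1$. At the other end, quasi-isometries preserve the Betti numbers $b_k$ (Shalom \cite{Sh}) and the real cohomology algebra (Sauer \cite{Sa}). This article is about how much integrability these invariants need.

\paragraph{Invariance of the cohomology algebra}
The first obstruction for finite $p>1$ appears in \cite{DLT}: for groups of class $s$ and $p>s+1$, the existence of a central extension of class $s+1$ is an $\Lp^p$-ME invariant. L\'opez Neumann and Paucar \cite{LP} then showed that $b_k$ is preserved by \emph{mutually cobounded} $\Lp^p$-ME when
\[
p>2d+2N_2+3\quad(k=2),\qquad p>kd+2\big(N_k^2+(k-2)N_k\big)+1\quad(k\ge3).
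\]
Here $d$ is the degree of growth and $N_k$ is a product of $k-1$ exponents of filling functions. Our main result removes the coboundedness, recovers the cup product, and has an exponent that depends only on $k$ and the class. We write $H^{\le k}$ for the quotient of the cohomology algebra by the degrees above $k$.

\begin{mythm}\label{T:main}
Let $p>1$ and let $\G$, $\La$ be finitely generated nilpotent groups that are $\Lp^p$-ME. Let $s$ be the class and $d$ the degree of growth of the Mal'cev completion of $\La$.
\begin{enumerate}
\item[(1)] If $k\ge2$ and $p\ge(k-1)s+1$, then $H^{\le k}(\G,\R)\simeq H^{\le k}(\La,\R)$ as graded algebras.
\item[(2)] If $p\ge d$, then $b_k(\G)=b_k(\La)$ for every $k$. If $p\ge2d$, then $H^*(\G,\R)\simeq H^*(\La,\R)$ as graded algebras.
\end{enumerate}
If the two groups have the same degree of growth, it suffices that one of the two cocycles be $\Lp^p$.
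\end{mythm}

Since $s\le d$, the exponent in (1) is always smaller than the one in \cite{LP}, and the single exponent $d$ in (2) is smaller than all of theirs. The proof can give more on examples. In \cite{LP}, lattices in the filiform group $L_n$, $n\ge7$, and in its Carnot group are shown not to be $\Lp^p$-OE for $p>n^2+n+5$. We show that they are never $\Lp^9$-ME (Corollary \ref{C:filiform}).

\paragraph{Critical exponents}
The problem of computing the supremum of the $p$ for which two given nilpotent groups are $\Lp^p$-ME is posed in \cite{DLT}. To our knowledge, the next result gives its first values for groups with the same Carnot group and different Mal'cev completions. It also shows that the supremum is not attained for these groups.

\begin{mythm}\label{T:exact}
For all $s\ge3$ and $k\ge2$ there are finitely generated torsion-free nilpotent groups $\G$, $\La$ of class $s$, with $b_k(\G)\ne b_k(\La)$, that are $\Lp^p$-ME if and only if
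\[
p<\frac{k(s+k-1)}{k+1}.
\]
\end{mythm}

So no exponent depending only on the class controls all Betti numbers. A variant of these groups shows that Theorem \ref{T:main} is within $1$ of the optimum in degree $2$.

\begin{mythm}\label{T:lower}
Let $s\ge3$, $k\ge2$ and $p<s$. There are finitely generated torsion-free nilpotent groups of class $s$ that are $\Lp^p$-ME and have different $k$-th Betti numbers. If $p<s-2$, they can be chosen $\Lp^p$-OE.
\end{mythm}

Let $p_k(s)$ be the infimum of the $p$ such that $b_k$ is an $\Lp^p$-ME invariant of nilpotent groups of class $s\ge3$. The three theorems give
\[
s\le p_2(s)\le s+1,\qquad \max\Big\{s,\ \frac{k(s+k-1)}{k+1}\Big\}\le p_k(s)\le(k-1)s+1 .
\]
We do not determine $p_k(s)$ exactly, and we do not decide whether $\Lp^p$-ME for large $p$ forces isomorphic Mal'cev completions. (The preprint \cite{Da} asserts the latter for $p=1$. That assertion is incompatible with \cite{DLT} and with Theorem \ref{T:exact}.)

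\paragraph{Averaging forms at a large scale}
For Theorem \ref{T:main} we smooth the cocycle at a large scale, pull back invariant forms, and average. A form of weight $w$ needs $w$ moments. At large scale the resulting chain map is close to an isomorphism, so it induces one in cohomology, and no transfer operator is needed.

Several ingredients come from earlier work. Antonelli and Young \cite{AY} average pulled back forms under Lipschitz maps. Kleiner, M\"uller and Xie \cite{KMX} smooth by centers of mass and relate weights to Sobolev exponents. The large scale derivative of a cocycle is due to Cantrell \cite{Ca}, and it was first combined with induction of cohomology in \cite{DLT}.

\paragraph{Concentrating the distortion}
The groups in Theorem \ref{T:exact} are made of polynomial differential forms. We first build an orbit equivalence whose distortion is confined to thin tubes, at all dyadic scales. We then change the fundamental domains, so that the large values of the cocycles occur only near a set of codimension $k$ inside the tubes. This second step adapts the Federer--Fleming projection, as used by Hardt and Lin \cite{HL} for Sobolev maps. It relies on an extension lemma modelled on the theorem of Wenger and Young for jet spaces \cite{WY}.

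\paragraph{Outline of the paper}
Section \ref{S:prelim} fixes notation for couplings and weights. Section \ref{S:scale} differentiates and smooths cocycles, and Section \ref{S:coh} proves Theorem \ref{T:main}. Section \ref{S:groups} introduces the examples and proves the obstruction in Theorem \ref{T:exact}. Section \ref{S:couplings} constructs the couplings and completes the proofs of Theorems \ref{T:exact} and \ref{T:lower}.

\section{Preliminaries}\label{S:prelim}

We write $\ell$ for word length in a finitely generated group, and for the distance to the identity in a Lie group with a left-invariant Riemannian metric. The letter $C$ denotes constants that may change from line to line.

\subsection{Measure equivalence}\label{SS:ME}

A \emph{coupling} of $\G$ and $\La$ is a standard measure space $\Omega$ with commuting free measure preserving actions, of $\La$ on the left and $\G$ on the right, and with fundamental domains $X_\La$, $X_\G$ of finite positive measure. The formula
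\[
x\gamma=\alpha(x,\gamma)\,(x\cdot\gamma),\qquad x,\ x\cdot\gamma\in X_\La,\quad\alpha(x,\gamma)\in\La,
\]
defines an action of $\G$ on $X_\La$ and a cocycle: $\alpha(x,\gamma\gamma')=\alpha(x,\gamma)\alpha(x\cdot\gamma,\gamma')$. The cocycle is $\Lp^p$ if $\ell(\alpha(\cdot,\gamma))\in\Lp^p(X_\La)$ for all $\gamma$. Exchanging the roles of the groups gives a second cocycle over $X_\G$. The groups are \emph{$\Lp^p$-ME} if both cocycles of some coupling are $\Lp^p$, and \emph{$\Lp^p$-OE} if moreover $X_\G=X_\La$.

Given a measurable $b:X_\La\to\La$, replacing $X_\La$ by $\{b(x)^{-1}x\}$ replaces $\alpha$ by the \emph{cohomologous} cocycle $b(x)^{-1}\alpha(x,\gamma)b(x\cdot\gamma)$. This does not affect the second cocycle.

Passing to subgroups of finite index preserves $\Lp^p$-integrability. So we assume that $\G$ and $\La$ are lattices in their Mal'cev completions $G$ and $H$, with Lie algebras $\ag$ and $\ah$. The real cohomology algebra of a finitely generated nilpotent group is that of its Lie algebra \cite{No}; torsion plays no role.

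\begin{rem}
For \emph{virtually} nilpotent groups, Theorem \ref{T:main} holds with $H^*(\ag)$ and $H^*(\ah)$ in the conclusion. This reading is necessary, also in \cite{LP}: the Klein bottle group and $\Z^2$ are $\Lp^\infty$-OE and have different Betti numbers.
\end{rem}

It is convenient to suspend an $\Lp^p$ cocycle $\alpha$ to $G$. Choose $\gamma_0$ such that $X'=X_\La\cap X_\G\gamma_0$ has positive measure. Choose an ergodic component of $X_\La$ that gives positive mass to $X'$ and for which $\alpha$ is still $\Lp^p$. Let $D\subset G$ be a bounded Borel set with $G=\bigsqcup_\gamma\gamma D$, and put $Y=X_\La\times D$. For $y=(x,u)$ and $ug=\gamma u'$ with $u'\in D$, set
\[
y\cdot g=(x\cdot\gamma,u'),\qquad a(y,g)=\alpha(x,\gamma).
\]
Then $G$ acts ergodically on the probability space $Y$, whose expectation we denote by $\E$, and $a$ is a cocycle. For each $r$ there is $m_r\in\Lp^p(Y)$ with
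\begin{equation}\label{E:m}
1+\ell(a(y,g))\le m_r(y)\qquad\text{whenever }\ell(g)\le r .
\end{equation}
Since $X'$ lies in a fundamental domain for $\G$, the map $\alpha(x,\cdot)$ is injective on $\{\gamma:x\cdot\gamma\in X'\}$. Hence, with $Y'=X'\times D$,
\begin{equation}\label{E:inj}
\vol\{g:\ y\cdot g\in Y',\ a(y,g)=\lambda\}\le\vol(D)\qquad(\lambda\in\La).
\end{equation}

\subsection{Weights}

Identify $G$ with $\ag$ through the exponential map. Let $C^j\ag$ be the lower central series, and choose layers $\ag_j$ with $C^j\ag=\ag_j\oplus C^{j+1}\ag$. The degree of growth is $d(G)=\sum j\dim\ag_j$. With $\|g\|=\sum|g_j|^{1/j}$, the functions $1+\|g\|$ and $1+\ell(g)$ are comparable \cite{Gu}.

Let $\delta_t$ multiply $\ag_j$ by $t^j$. The bracket $\delta_t[\delta_t^{-1}\cdot,\delta_t^{-1}\cdot]$ is polynomial in $t$. It defines Lie algebras $\ag^t$ and groups $G^t$ on the vector space $\ag$, for $0\le t\le1$. For $t>0$ the map $\delta_t:G\to G^t$ is an isomorphism, and $\ag^0=\gr\ag$ is the associated Carnot algebra. We use the same notation for $H$.

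Give $\ah_j^*$ the \emph{weight} $j$, and let weights add under exterior products. The span $W_w\subset\ext\ah^*$ of the forms of weight at most $w$ is a subcomplex for every $\ah^t$. For $t=0$ the differential preserves the weight. No form has weight above $d(H)$.

\begin{lem}\label{L:weight}
If $\mathfrak n$ is a Carnot algebra of class at most $s$ and $j\ge1$, the weights of $H^j(\mathfrak n)$ are at most $w_j=(j-1)s+1$.
\end{lem}

\begin{proof}
We argue in homology, by induction on $s$. The case $s=1$ is clear. For $s\ge2$ let $\mathfrak z=\mathfrak n_s$. The Hochschild--Serre spectral sequence preserves weights and has $E^2_{ab}=H_a(\mathfrak n/\mathfrak z)\otimes\ext^b\mathfrak z$. For $a\ge1$ its weights are at most $(a-1)(s-1)+1+bs\le w_{a+b}$. For $a=0$ and $b\ge1$ nothing survives, because $[x,y]\wedge z_2\wedge\dots\wedge z_b$ is the boundary of $\pm x\wedge y\wedge z_2\wedge\dots\wedge z_b$ when the $z_i$ are central.
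\end{proof}

\begin{lem}\label{L:open}
Let $A:\gr\ag\to\gr\ah$ be a graded isomorphism. Let $M_t:W_w\to\ext\ag^*$ be chain maps for the differentials of $\ah^t$ and $\ag^t$, with $M_t\to A^*|_{W_w}$ as $t\to0$. If the weights of $H^j(\gr\ah)$ are at most $w$, then for small $t$ the map $M_t$ is surjective on $H^j$ and injective on $H^{j+1}$. The same conclusion holds for the inclusion $W_w\subset\ext\ah^*$, with the differential of $\ah$.
\end{lem}

\begin{proof}
The conclusion says that the mapping cone of $M_t$ is exact in degree $j$. This holds at $t=0$, where $W_w$ is a direct summand of the complex $\ext\ah^*$. Exactness in one degree is an open condition on finite-dimensional complexes, by lower semicontinuity of the rank. For the last claim take $\ag=\ah$, let $M_t$ be the inclusion, and conjugate by $\delta_t$.
\end{proof}

\section{Cocycles at large scale}\label{S:scale}

In this section $p>1$ and $a$ is the suspension of an $\Lp^p$ cocycle of a coupling. For $0<t\le1$ put
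\[
a_t(y,g)=\delta_t\,a(y,\delta_t^{-1}g).
\]
This is a cocycle from $G^t$ to $H^t$, for the action $y\cdot_tg=y\cdot\delta_t^{-1}g$. We show that it converges to a homomorphism, and then make the convergence smooth.

\subsection{The derivative}

The next two propositions are versions of results of Cantrell \cite{Ca}, Austin and Bowen \cite{Au}. We include proofs in the form we need.

\begin{prop}\label{P:deriv}
The functions $\|a_t(\cdot,g)\|^p$ are uniformly integrable for $0<t\le1$ and $g$ in a bounded set. There is a graded homomorphism $A:\gr\ag\to\gr\ah$ such that $a_t(\cdot,g)\to Ag$ in probability as $t\to0$, for every $g$.
\end{prop}

\begin{proof}
Write $\delta_t^{-1}g$ as a product of at most $C(1+\|g\|/t)$ elements of length at most $1$. By \eqref{E:m}, $\|a_t(\cdot,g)\|$ is at most $C(t+\|g\|)$ times an average of translates of $m_1$. This gives uniform integrability, and
\begin{equation}\label{E:moment}
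\E\|a_t(\cdot,g)\|^p\le C(t+\|g\|)^p .
\end{equation}

\emph{The first layer.} The $\ah_1$-component $b$ of $a$ is an additive cocycle. Its mean is a measurable homomorphism, hence is given by a linear map $A_1:\ag_1\to\ah_1$. For $X\in\ag_1$, the mean ergodic theorem shows that $b(\cdot,TX)/T$ has a limit $v$ in $\Lp^p$ as $T\to\infty$. Fix $g\in G$ and write $g\cdot TX=TX\cdot g\cdot c_T$. Applying $\delta_{1/T}$ shows that $\|c_T\|=o(T)$. The cocycle identity and \eqref{E:moment} then give $v(y\cdot g)=v(y)$. By ergodicity $v=A_1X$.

\emph{Horizontal elements.} For $X\in\ag_1$, $N\ge1$ and $t\le1/N$, write $a_t(y,X)=\xi_1\cdots\xi_N$, where each $\xi_i$ has the law of $a_t(\cdot,X/N)$. By \eqref{E:moment},
\[
\E\sum_i\|\xi_i\|\le C,\qquad \E\max_i\|\xi_i\|\le CN^{1/p-1}.
\]
On the event where $\sum\|\xi_i\|\le K$ and $\max\|\xi_i\|\le\e\le1$, the components of the $\xi_i$ in layers $j\ge2$ have total norm at most $CK\e$. Their first components tend in probability to $A_1X/N$ as $t\to0$.

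On sequences with $\sum|\xi_i|$ bounded, the product in $H^t$ is Lipschitz for the $\ell^1$ norm, uniformly in $N$ and $t$: partial products stay in a compact set, and one may change one factor at a time. Also $(A_1X/N)^N=A_1X$. Choosing $K$, $\e$, $N$ and $t$ in this order, we get $a_t(\cdot,X)\to A_1X$ in probability.

\emph{General elements.} Write $g=X_1\cdots X_r$ in $G^0$ with $X_i\in\ag_1$. In $G^t$ we have $g=X_1\cdots X_r\,g_t$ with $g_t\to0$. By the cocycle identity and \eqref{E:moment}, $a_t(\cdot,g)$ tends to the product $Ag=A_1X_1\cdots A_1X_r$ in $H^0$. So $A$ is well defined and is a homomorphism. It is continuous by \eqref{E:moment}, and graded because it maps $\ag_1$ to $\ah_1$.
\end{proof}

\begin{prop}\label{P:iso}
We have $d(G)\le d(H)$, and if equality holds then $A$ is an isomorphism. In particular $A$ is an isomorphism when both cocycles are $\Lp^p$.
\end{prop}

\begin{proof}
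Let $B\subset\ag$ be the closed unit ball and $N_\e$ the $\e$-neighbourhood of $A(B)$. By Proposition \ref{P:deriv},
\[
\E\vol\{g\in B:\ y\cdot_tg\in Y',\ a_t(y,g)\in N_\e\}\longrightarrow\mathbb P(Y')\vol(B)>0 .
\]
By \eqref{E:inj}, for small $t$ the left side is at most
\[
t^{d(G)}\vol(D)\,\#(\La\cap\delta_t^{-1}N_\e)\le Ct^{d(G)-d(H)}\vol(N_{2\e}),
\]
with $C$ independent of $\e$. Hence $d(G)\le d(H)$. In case of equality $\vol A(B)>0$, so $A$ is onto. A graded surjection is bijective when $d(G)=d(H)$.
\end{proof}

\subsection{Smoothing}

For a map with values in $\ah$, a subscript $j$ denotes its component in $\ah_j$. A \emph{smooth vector} of $\Lp^q(Y)$ is a function that is smooth along orbits, with all derivatives in $\Lp^q$.

\begin{prop}\label{P:smooth}
For $0<t\le1$ there are smooth maps $F^t_y:G^t\to H^t$, measurable in $y$, with $F_y^t(gg')=a_t(y,g)F^t_{y\cdot_tg}(g')$. Let $\omega^t(y):\ag\to\ah$ be the differential of $F_y^t$ at the identity, in left-invariant frames. Then:
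\begin{enumerate}
\item[(1)] For $j\le p$, $\omega^t_j$ is a smooth vector of $\Lp^{p/j}$, and $\omega^t_j\to A_j$ in $\Lp^{p/j}$ as $t\to0$.
\item[(2)] For each $r$ there is $m\in\Lp^p$ such that $\ell(F^1_y(g))\le m(y)$ and $|\omega^1_j(y\cdot g)|\le m(y)^j$, for all $j$ and all $g$ with $\ell(g)\le r$.
\end{enumerate}
\end{prop}

Note that the differential of $F_y^t$ at $g$ is then $\omega^t(y\cdot_tg)$.

\begin{proof}
For a compactly supported probability measure $\mu$ on $H^t$, the equation $\int\log(b^{-1}h)\,\dd\mu(h)=0$ can be solved layer by layer. It has a unique solution $b$, the center of mass, which commutes with left translations. Call $\int Q\,\dd\mu$ a moment of weight $i$ if $Q$ is a monomial of weight $i$ in the coordinates of $\ah$. By the Baker--Campbell--Hausdorff formula, $b_j$ is a polynomial in the moments, of total weight at most $j$, with coefficients polynomial in $t$.

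Fix an even function $\phi\in C_c^\infty(\ag)$, nonnegative and of integral $1$. Let $F^t_y(g)$ be the center of mass of the image of $\phi(g^{-1}g')\,\dd g'$ under $a_t(y,\cdot)$. The equivariance follows from the cocycle identity.

Differentiating in $g$, we find that $\omega_j^t$ and all its derivatives along orbits are polynomials of total weight at most $j$ in quantities
\[
\int\psi_t(g')\,Q(a_t(y,g'))\,\dd g' .
\]
Here the $\psi_t$ are smooth, have a common compact support, and depend continuously on $t\in[0,1]$. If $Q$ has weight $i\le p$, such a quantity lies in $\Lp^{p/i}$. By Proposition \ref{P:deriv} it converges there to $\int\psi_0(g')Q(Ag')\,\dd g'$. For the constant cocycle $A$ the construction gives the map $A$ itself, since $\phi$ is even. H\"older's inequality now gives (1). Item (2) follows from the same formulas and \eqref{E:m}.
\end{proof}

\section{Invariance of cohomology}\label{S:coh}

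The purpose of this section is to prove Theorem \ref{T:main}. We regard the elements of $\ext\ag^*\otimes\Lp^q(Y)$ with smooth coefficients as differential forms along the orbits. Derivatives of smooth vectors have mean zero, so $\E$ is a chain map to $\ext\ag^*$.

\subsection{Averages of products}

For $q=2$ the following lemma is a case of a theorem of Blanc \cite{Bl}.

\begin{lem}\label{L:vanish}
Let $1<q<\infty$. A closed form $u$ with smooth coefficients in $\Lp^q(Y)$ and with $\E u=0$ is an $\Lp^q$-limit of differentials of forms with smooth coefficients in $\Lp^q(Y)$.
\end{lem}

\begin{proof}
Let $\pi$ be the representation of $G$ on $\Lp^q(Y)$, and let $E_j$ be the conditional expectation onto the $C^jG$-invariant functions. It commutes with $G$, and $E_1=\E$. So we may assume that $u$ has coefficients in $U=(E_{j+1}-E_j)\Lp^q$ for some $j$.

For $z\in C^jG$, the operator $\pi(z)$ commutes with $G$ on $U$, so it is a chain map. By Cartan's formula $\mathrm{Ad}^*(z)\otimes\pi(z)$ acts trivially on cohomology. Thus $\pi(z)$ acts there as $\mathrm{Ad}^*(z)^{-1}$. Since $\mathrm{Ad}^*$ is unipotent, there is $N$ such that every product of $N$ operators $1-\pi(z_i)$, $z_i\in C^jG$, vanishes on cohomology. Hence $(1-T)^Nu$ is exact for every finite convex combination $T$ of the $\pi(z)$.

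By uniform convexity, the closed convex hull of $\pi(C^jG)u$ has a unique point of least norm. This point is fixed by $C^jG$, so it is $0$. We can therefore make $Tu$ arbitrarily small, and $\|(1-T)^Nu-u\|_q\le2^N\|Tu\|_q$.
\end{proof}

\begin{thm}\label{T:weights}
Suppose that $d(G)=d(H)$ and that $\alpha$ is $\Lp^p$, with $p>1$. For every integer $1\le w\le p$ there is a chain map $M:W_w\to\ext\ag^*$ with the following properties.
\begin{enumerate}
\item[(1)] If the weights of $H^j(\gr\ah)$ are at most $w$, then $M$ is surjective on $H^j$ and injective on $H^{j+1}$.
\item[(2)] If $\beta\in W_v$ and $\beta'\in W_{v'}$ are closed and $v+v'\le w$, then $M(\beta\wedge\beta')$ is cohomologous to $M\beta\wedge M\beta'$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\beta\in W_v$ with $1\le v\le w$. By Proposition \ref{P:smooth} and H\"older's inequality, $(\omega^t)^*\beta$ has smooth coefficients in $\Lp^{p/v}$ and converges there to $A^*\beta$. Along the orbit of $y$ it is the form $(F^t_y)^*\beta$, so this pullback commutes with $\dd$. Hence
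\[
M_t\beta=\E\,(\omega^t)^*\beta
\]
is a chain map that tends to $A^*$. Proposition \ref{P:iso} and Lemma \ref{L:open} give (1) for $M_t$ when $t$ is small. Fix such a $t$.

For (2) we may assume $v,v'\ge1$. Put $u=(\omega^t)^*\beta$, $u'=(\omega^t)^*\beta'$ and $q=p/v>1$. Then $u$ is in $\Lp^q$, and $u'$ is in the dual space since $v+v'\le p$. By Lemma \ref{L:vanish}, $u-\E u=\lim\dd\eta_n$ in $\Lp^q$. Therefore
\[
\E(u\wedge u')-\E u\wedge\E u'=\lim\E(\dd\eta_n\wedge u')=\lim\dd\,\E(\eta_n\wedge u').
\]
Exact forms make up a closed subspace of the finite-dimensional space $\ext\ag^*$, so the limit is exact. Finally we transport $M_t$ to $\ag$ and $\ah$ by the dilations, which preserve products and each $W_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:iso} we may assume that $d(G)=d(H)$, that $\alpha$ is $\Lp^p$, and that $\gr\ag\simeq\gr\ah$. For (1) take $w=w_k=(k-1)s+1$. By Lemmas \ref{L:weight} and \ref{L:open} and Theorem \ref{T:weights}, both maps
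\[
H^j(\ah)\longleftarrow H^j(W_w)\xrightarrow{\ M\ }H^j(\ag)
\]
are bijective for $j\le k$. The same lemmas show that every class of degree $i\ge1$ has a representative in $W_{w_i}$. If $i,j\ge1$ and $i+j\le k$, then $w_i+w_j\le(k-2)s+2\le w$. So the resulting bijection respects products.

For (2) note that $W_d=\ext\ah^*$. With $w=d$ the map $M$ is bijective on all of the cohomology. With $w=2d$ it is also multiplicative.
\end{proof}

\subsection{Filiform groups}

Let $L_n$ be the simply connected group whose Lie algebra $\mathfrak l_n$ has basis $X_1,\dots,X_n$, with $[X_i,X_j]=(j-i)X_{i+j}$ for $i+j\le n$ and all other brackets zero.

\begin{cor}\label{C:filiform}
For $n\ge7$, a lattice in $L_n$ and a lattice in $\gr L_n$ are not $\Lp^9$-ME.
\end{cor}

\begin{proof}
We have $b_2(\mathfrak l_n)=3$ \cite[p.~152]{Sh}. The algebra $\ah=\gr\mathfrak l_n$ has a basis whose only nonzero brackets are $[Y_1,Y_i]=Y_{i+1}$, $2\le i<n$. Its exact $2$-forms are spanned by the $Y_1^*\wedge Y_i^*$ with $i<n$. So the closed forms
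\[
Y_1^*\wedge Y_n^*,\qquad\sum_{i=2}^j(-1)^iY_i^*\wedge Y_{2j+1-i}^*\quad\Big(2\le j\le\frac{n+1}2\Big)
\]
are independent in cohomology. Their weights are $n$ and $2j-1$, and at least four of them have weight at most $9$. As $H^1(\ah)$ has weight $1$, an $\Lp^9$ coupling would give an injection $H^2(W_9)\to H^2(\mathfrak l_n)$ by Theorem \ref{T:weights}. This is impossible.
\end{proof}

\section{Groups of polynomial differential forms}\label{S:groups}

This section defines the groups of Theorems \ref{T:exact} and \ref{T:lower} and collects what we need about their cohomology and geometry. Fix integers $s\ge3$ and $c\ge3$. Theorem \ref{T:exact} will use $c=k+1$.

\subsection{The groups and their Betti numbers}

Let $P$ be the space of $(c-2)$-forms on $\R^c$ whose coefficients are polynomials of degree at most $s-1$ in the coordinates $z_i$. Let $V\subset P$ be the subspace of closed forms. The group $\R^c$ acts on $P$ by $(\tau_xh)(z)=h(z-x)$. Put
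\[
\nu=\dd z_1\wedge\dots\wedge\dd z_c,\qquad e_x=(z_1-x_1)\,\dd z_2\wedge\dots\wedge\dd z_c ,
\]
so that $\dd e_x=\nu$ and $e_x=\tau_xe_0$. In $P\rtimes\R^c$ consider the subgroups
\[
G=\{(h,x):\dd h=0\},\qquad H=\{(h,x):\dd h=e_0-e_x\}.
\]
Both are extensions of $\R^c$ by $V$, with projection $\pi(h,x)=x$.

Let $\G<G$ and $\La<H$ consist of the pairs for which $h$ has integer coefficients and $x\in\Z^c$. Since $e_0-e_x=\dd(x_1z_2\,\dd z_3\wedge\dots\wedge\dd z_c)$, both subgroups project onto $\Z^c$. They meet $V$ in the same lattice $V_\Z$, so they are lattices.

We also use $G^+=V^*\rtimes G$ and $H^+=V^*\rtimes H$, where both groups act on $V^*$ through $\pi$. Their lattices $\G^+$ and $\La^+$ are obtained by adjoining the lattice dual to $V_\Z$.

Write $|h|_{x,r}$ for the supremum of $|h|$ on the ball of center $x$ and radius $r$.

\begin{lem}\label{L:metric}
The four groups have class $s$, the group $G$ is Carnot, and $\gr\ah\simeq\ag$. In $G$ and in $H$, for $r\ge1$,
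\[
\dist\big((h,x),(h',x')\big)=O(r)\iff|x-x'|=O(r)\ \text{ and }\ |h-h'|_{x,r}=O(r^s),
\]
where the constant on each side depends only on the constant on the other. The lengths of an element of $V^*$ in $G^+$ and in $H^+$ are comparable.
\end{lem}

\begin{proof}
Let $V_m$ be the homogeneous part of $V$ of degree $m$. A form in $V_m$ has a polynomial primitive, and that primitive is the $z_1$-derivative of a polynomial form. Hence $V_m=\partial_1V_{m+1}$ for $m<s-1$.

Lift the basis of $\R^c$ to elements of $\ah$ whose $P$-components are linear forms. Their brackets define a $2$-cocycle $\mu$ on $\R^c$ with values in $V_0$, and $\ah$ is $\ag=V\rtimes\R^c$ twisted by $\mu$. In both algebras $C^j=\bigoplus_{m\le s-j}V_m$ for $j\ge2$, so $V_m$ lies in layer $s-m$. As $s\ge3$, the cocycle $\mu$ disappears in $\gr\ah$. The module $V^*$ is nilpotent of length $s$, and it meets the central series of $\ag^+$ and of $\ah^+$ in the same subspaces. This proves the first and last claims.

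By \cite{Gu}, an element $v\in V$ has length $O(r)$ if and only if $|v|_{0,r}=O(r^s)$. If $|x|=O(r)$, the exponential of the lift of $x$ has length $O(r)$, and its $P$-component is $O(r^2)$ on the ball of radius $r$. The criterion follows, since $(h,x)^{-1}(h',x')=(\tau_{-x}(h'-h),x'-x)$.
\end{proof}

\begin{lem}\label{L:betti}
There is a left-invariant $(c-1)$-form $\beta$ on $H$, of weight at most $s+c-2$, with $\dd\beta=\pi^*\nu$. Moreover:
\begin{enumerate}
\item[(1)] $b_j(\ah)\le b_j(\ag)$ for all $j$, with strict inequality for $j=c-1$;
\item[(2)] $b_j(\ah^+)\le b_j(\ag^+)$ for all $j$, with strict inequality for $j=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=\sum h_I\,\dd z^I$. The $1$-form $\theta_I$ that sends a tangent vector $(\dot h,\dot x)$ at $(h,x)$ to $\dot h_I(x)$ is left-invariant. Since $\dd h=e_0-e_x$ and $e_x$ vanishes at $x$, on $H$ we have
\[
\dd\Big(\sum h_I(x)\,\dd x^I\Big)=\sum\theta_I\wedge\dd x^I+\pi^*e_0 .
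\]
So $\beta=-\sum\theta_I\wedge\dd x^I$ has the required properties.

The differential of $\ah$ is $\dd_\ag+\dd_\mu$, where $\dd_\ag$ preserves the number of factors dual to $V$ and $\dd_\mu$ lowers it by one. This gives a spectral sequence from $H^*(\ag)$ to $H^*(\ah)$, and likewise one from $H^*(\ag^+)$ to $H^*(\ah^+)$. The weak inequalities follow.

The class of $\pi^*\nu$ is nonzero in $H^c(\ag)$, because $\R^c$ is a retract of $\ag$. It vanishes in $H^c(\ah)$, so it is hit by a differential coming from degree $c-1$. This proves (1). It also shows that $\ah\to\R^c$ does not split, that is, $[\mu]\ne0$ in $H^2(\R^c,V)$.

The pairing of $V$ with $V^*$ is a closed $2$-form on $\ag^+$. The operator $\dd_\mu$ sends it to $\pm\mu\in\ext^2(\R^c)^*\otimes V^{**}$. The complex $\ext(\R^c)^*\otimes V^{**}$ is a direct summand of the complex of $\ag^+$ and computes $H^*(\R^c,V)$. So the first differential is nonzero in degree $2$, which proves (2).
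\end{proof}

\subsection{The obstruction}

Related forms are used by Rigot and Wenger \cite{RW} to obstruct Lipschitz extensions into jet spaces.

\begin{prop}\label{P:obstruction}
The groups $\G$ and $\La$ are not $\Lp^p$-ME for $p=(c-1)(s+c-2)/c$.
\end{prop}

\begin{proof}
Put $k=c-1$ and $w=s+c-2$, so that $k<p<w$ and $kw/p=c$. Suppose that an $\Lp^p$ coupling exists. Its derivative $A:\ag\to\gr\ah=\ag$ is an isomorphism. Hence $x\mapsto A^{-1}x$ is a homomorphism from $\R^c$ into the first layer of $G$. Let $Q=[0,1]^c$ and, for integers $R\ge1$, define random maps
\[
f(x)=F_y^1(A^{-1}x),\qquad U_R(x)=R^{-1}\pi(f(Rx)).
\]
By Propositions \ref{P:deriv} and \ref{P:smooth}(2),
\[
\E\int_{\partial Q}|U_R-\mathrm{id}|^p\to0,\qquad\E\int_{\partial Q}|DU_R|^p\le C .
\]
Since $p>k=\dim\partial Q$, Morrey's compact embedding shows that $\sup_{\partial Q}|U_R-\mathrm{id}|\to0$ in probability. Applying Stokes' formula to the straight homotopy from $U_R$ to the identity gives
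\[
\Big|\int_QU_R^*\nu-1\Big|\le C\sup_{\partial Q}|U_R-\mathrm{id}|\int_{\partial Q}(1+|DU_R|)^k\longrightarrow0
\]
in probability. As $\dd\beta=\pi^*\nu$, we obtain
\begin{equation}\label{E:flux}
R^{-c}\int_{R\,\partial Q}f^*\beta=\int_QU_R^*\nu\longrightarrow1\quad\text{in probability.}
\end{equation}

Now cut $R\,\partial Q$ into $O(R^k)$ unit cubes. By Proposition \ref{P:smooth}(2), on the $i$-th cube we have $|f^*\beta|\le Cm_i^w$, where the $m_i\ge1$ are translates of one function $m\in\Lp^p$. The sum $R^{-k}\sum m_i^p$ has bounded expectation. Also $\max m_i=o(R^{k/p})$ in probability, because $R^k\,\mathbb P(m>\e R^{k/p})\to0$ for each $\e>0$. Therefore, in probability,
\[
\sum m_i^w\le(\max m_i)^{w-p}\sum m_i^p=o(R^{kw/p})=o(R^c).
\]
This contradicts \eqref{E:flux}.
\end{proof}

\subsection{Extension of sections}

A section $\sigma$ of $\pi$ over a subset of $\R^c$ is \emph{$K$-coarsely Lipschitz} if $\dist(\sigma(x),\sigma(x'))\le K(1+|x-x'|)$ for all $x,x'$. Let $T_x^m$ denote the Taylor polynomial of degree $m$ at $x$. Let $\mathcal K_x$ be the homotopy operator of the Poincar\'e lemma centered at $x$.

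\begin{lem}\label{L:extension}
Let $E\subset\R^c$ be an affine subspace of dimension at most $c-2$, and $B\subset E$ a nonempty closed set. In $G$ and in $H$, every $K$-coarsely Lipschitz Borel section over $B$ extends to a $K'$-coarsely Lipschitz Borel section over $E$, where $K'$ depends only on $K$, $s$ and $c$.
\end{lem}

\begin{proof}
By Lemma \ref{L:metric}, a section $x\mapsto(h_x,x)$ is coarsely Lipschitz exactly when $|h_x-h_{x'}|_{x,r}\le Cr^s$ for $r=1+|x-x'|$.

We first reduce to $G$. Let $n$ be an affine function vanishing on $E$ with $|\nabla n|=1$, and let $e_E=n\,\iota_{\nabla n}\nu$. For $x\in E$ the form $e_x-e_E$ is closed and linear in $z-x$, with bounded coefficients. So $q_x=\mathcal K_x(e_x-e_E)$ lies in $P$, and $|q_x|_{x,r}\le Cr^2$. Fix $q\in P$ with $\dd q=e_0-e_E$. Then $(h,x)\mapsto(h+q_x-q,x)$ identifies the parts of $H$ and $G$ above $E$, and it preserves the criterion in both directions.

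Now suppose that all the $h_x$ are closed. Let $\mathcal K_E$ be the homotopy operator of the orthogonal retraction onto $E$. For closed $h$, the form $h-\dd\mathcal K_Eh$ is pulled back from $E$. If $\chi$ is a function pulled back from $E$, then
\[
\dd(\chi h+\dd\chi\wedge\mathcal K_Eh)=\dd\chi\wedge(h-\dd\mathcal K_Eh)=0,
\]
since the middle term is a $(c-1)$-form pulled back from $E$.

Take a Whitney partition of unity $(\chi_i)$ on $E$ adapted to $r(x)=1+\dist(x,B)$. Thus the supports have bounded overlap, the support of $\chi_i$ has diameter $O(r)$, and $|\nabla^l\chi_i|\le C_lr^{-l}$. Let $y_i\in B$ be closest to that support. Pull the $\chi_i$ back to $\R^c$ and set
\[
\eta=\sum_i\big(\chi_ih_{y_i}+\dd\chi_i\wedge\mathcal K_Eh_{y_i}\big).
\]
This form is closed. Let $x\in E$ and let $y\in B$ be closest to $x$. Since $\sum\chi_i=1$, the form $\eta-h_y$ is given by the same formula with $h_{y_i}-h_y$ in place of $h_{y_i}$. We have $|\mathcal K_Eh|_{x,r}\le Cr|h|_{x,r}$, and derivatives of polynomials of bounded degree are controlled by their supremum. Hence
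\[
|\nabla^l(\eta-h_y)(x)|\le Cr(x)^{s-l}\qquad(0\le l\le s).
\]
For $l=s$ this gives $|\nabla^s\eta|\le C$ on $E$. By Taylor's formula the section $x\mapsto(T_x^{s-1}\eta,x)$ is coarsely Lipschitz on $E$. On $B$ it is at bounded distance from the given section, and we redefine it there to agree with it.
\end{proof}

\section{Construction of couplings}\label{S:couplings}

We prove Theorems \ref{T:exact} and \ref{T:lower} in two steps, which are linked by the following notion.

\begin{defn}
A cocycle $\alpha$ over $X$ is \emph{Lipschitz above the scale} $\rho:X\to[1,\infty)$ if $|\rho(x\cdot\gamma)-\rho(x)|\le\ell(\gamma)$ for all $\gamma$, and $\ell(\alpha(x,\gamma))\le C\rho(x)$ whenever $\ell(\gamma)\le\rho(x)$.
\end{defn}

For the groups of Section \ref{S:groups} we use generating sets that project to $0$ and to the standard generators of $\Z^c$ and their inverses.

\subsection{An orbit equivalence with distortion in thin tubes}

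\begin{prop}\label{P:tubes}
Let $0<\theta<(s-2)(c-1)/c$. The groups $\G$ and $\La$ have a coupling with $X_\G=X_\La=X$, such that both groups act freely on $X$ and both cocycles are Lipschitz above a scale $\rho\in\Lp^\theta(X)$. The same holds for $\G^+$ and $\La^+$.
\end{prop}

\begin{proof}
Choose $\zeta$ with $c/(c+s-2)<\zeta<1$ and $\theta<\theta'=(c-1)(1-\zeta)/\zeta$. Put $R_n=2^n$ and $\rho_n=R_n^\zeta$. Then $R_n^c=\rho_n^{c+s-2-\e}$ for some $\e>0$.

\emph{Step 1: a primitive of $\nu$ concentrated in tubes.}
Let $\Xi$ be the group of $c$-tuples of $2$-adic integers, with its Haar probability measure. A point $\xi\in\Xi$ is a nested sequence of cosets $\xi_n$ of $R_n\Z^c$ in $\Z^c$. For $x\in\Z^c$ let $\xi\cdot x$ be this sequence translated by $-x$. Join each point $a\in\xi_n$ by a segment to the point $b\in\xi_{n+1}$ with $a-b\in\{0,R_n\}^c$. Let $Z_n$ be the union of these segments.

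Fix a smooth probability density $\phi$ supported in the unit ball, and let $\phi_r=r^{-c}\phi(\cdot/r)$. Put
\[
\nu_n=R_n^c\sum_{a\in\xi_n}\phi_{\rho_n}(z-a)\,\nu .
\]
The differential of $\int_0^1\phi_r(z-a-u(b-a))\,\dd u\;\iota_{b-a}\nu$ is $(\phi_r(z-a)-\phi_r(z-b))\nu$. Also $(\phi_{\rho_n}-\phi_{\rho_{n+1}})\nu$ is the differential of a dilate of one fixed form, supported in the ball of radius $\rho_{n+1}$. Summing such terms gives an $R_{n+1}\Z^c$-periodic $(c-1)$-form $f_n$, supported within $2\rho_n$ of $Z_n$, with
\begin{equation}\label{E:fn}
\dd f_n=\nu_n-\nu_{n+1},\qquad|\nabla^lf_n|\le C_lR_n^c\rho_n^{1-c-l}=C_l\rho_n^{s-1-l-\e}.
\end{equation}

Define the $1$-Lipschitz function
\[
\rho_\xi(x)=1+\sup_n\big(3\rho_n-\dist(x,Z_n)\big)_+ .
\]
The probability that $0$ lies within $3\rho_n$ of $Z_n$ is at most $C(\rho_n/R_n)^{c-1}=C\rho_n^{-\theta'}$. Hence $\xi\mapsto\rho_\xi(0)$ is in $\Lp^\theta$. By Borel--Cantelli, almost surely each compact set meets the supports of only finitely many $f_n$ and $\nu_n$.

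Let $\Delta^{-1}$ be the Green operator on periodic forms. Put $g_n=-\dd^*\Delta^{-1}\nu_n$, so that $\dd g_n=\nu-\nu_n$. The sum $f=g_0+\sum_nf_n$ is locally finite and satisfies $\dd f=\nu$. On the support of $f_n$ we have $\rho_\xi\ge\rho_n$, so \eqref{E:fn} gives
\begin{equation}\label{E:f}
|\nabla^lf(x)|\le C\rho_\xi(x)^{s-1-l}\qquad(0\le l\le s-2).
\end{equation}

\emph{Step 2: a potential.}
Put $\eta_n=\dd^*\Delta^{-1}f_n$. On a cubical flat torus of any size, the $l$-th derivatives of the kernel of $\dd^*\Delta^{-1}$ are $O(\dist^{1-c-l})$. For $\rho_n\le r\le CR_n$, a ball of radius $r$ carries mass $O(R_n^cr)$ of $|f_n|$ and mass $O(R_n^c)$ of $\nu_n$. Put the derivatives on the form within distance $\rho_n$, and on the kernel in the dyadic annuli beyond. For $l\ge1$ this gives
\[
|\nabla^l\eta_n|\le C_l\rho_n^{s-l-\e},\qquad|\nabla^lg_n|\le C_l\rho_n^{s-1-l-\e}.
\]
Therefore $\eta=-\sum_n(\eta_n-T_0^{s-1}\eta_n)$ converges to a smooth form, and $|\nabla^s\eta|\le C$.

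By the Hodge decomposition, $\dd\eta_n=f_n+g_n-g_{n+1}$ up to a constant form. Since $\nabla^{s-1}g_n\to0$, summing gives $\nabla^{s-1}(\dd\eta+f)=0$. So $e_0-f-\dd\eta$ is a closed polynomial form of degree at most $s-2$. After adding an element of $P$ to $\eta$ we have
\[
\dd\eta=e_0-f,
\]
and this determines $\eta$ up to an element of $V$. Now define
\[
h_x=T_x^{s-1}\eta+\mathcal K_x\big(T_x^{s-2}f-e_x\big)\in P .
\]
The form in parentheses is closed because $\dd f=\nu$ and $s\ge3$. Hence $\dd h_x=e_0-e_x$. By \eqref{E:f} and the bound on $\nabla^s\eta$,
\begin{equation}\label{E:h}
|h_x-h_0|_{0,r}\le Cr^s\qquad\text{if }r\ge\rho_\xi(0)\text{ and }|x|\le r .
\end{equation}

\emph{Step 3: the coupling.}
For $x\in\Z^c$ set $\sigma(\xi,x)=(h_x-h_0,x)\in H$. This does not depend on the choice of $\eta$. Replacing $\xi$ by $\xi\cdot x$ replaces $f$ by $\tau_{-x}f$, and $\eta$ by $\tau_{-x}\eta+q$ for some $q\in P$. It thus replaces $h_{x'}$ by $\tau_{-x}h_{x+x'}+q$. It follows that $\sigma$ is a cocycle.

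Let $G'\subset G$ and $H'\subset H$ be the preimages of $\Z^c$. Define $\Psi_\xi:G'\to H'$ by $\Psi_\xi(v,x)=v\,\sigma(\xi,x)$. These maps are bijections, and $\Psi_\xi(gg')=\Psi_\xi(g)\Psi_{\xi\cdot\pi(g)}(g')$. By \eqref{E:h} and Lemma \ref{L:metric}, for $r\ge\rho_\xi(0)$ both $\Psi_\xi$ and $\Psi_\xi^{-1}$ send elements of length $O(r)$ to elements of length $O(r)$.

On $\Omega=\Xi\times H'$, with the product of the Haar measures, let
\[
\lambda(\xi,u)\gamma=\big(\xi\cdot\pi(\gamma),\ \lambda\,u\,\Psi_\xi(\gamma)\big).
\]
If $D\subset V$ is a bounded fundamental domain for $V_\Z$, then $X=\Xi\times D$ is a fundamental domain for both groups. Both cocycles are determined by the relation $u\Psi_\xi(\gamma)=\lambda u'$ with $u,u'\in D$. So both are Lipschitz above the scale $\rho(\xi,u)=\rho_\xi(0)$. Multiplying $\Omega$ by a free probability measure preserving action of $\G\times\La$ makes the actions on $X$ free.

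For $\G^+$ and $\La^+$ use the same $\sigma$, with $V\oplus V^*$ in place of $V$. The maps $\Psi_\xi$ do not change the $V^*$-coordinate, so the estimates are the same.
\end{proof}

\subsection{Changing the fundamental domains}

A cocycle that is Lipschitz above $\rho\in\Lp^\theta$ is clearly $\Lp^\theta$. The next proposition raises this exponent by $\kappa$.

\begin{prop}\label{P:gauge}
Let a finitely generated nilpotent group act freely on a standard probability space $X$, preserving the measure. Let $\alpha$ be a cocycle with values in a lattice $\Sigma$ of a simply connected nilpotent Lie group $L$. Suppose that $\alpha$ is Lipschitz above a scale $\rho\in\Lp^\theta$, with $\theta>0$. Let either
\begin{enumerate}
\item[(a)] $\kappa=2$, or
\item[(b)] $\kappa=c-1$, with $(L,\Sigma)$ one of the pairs $(G,\G)$, $(H,\La)$ of Section \ref{S:groups}.
\end{enumerate}
Then $\alpha$ is cohomologous to an $\Lp^{\kappa+\theta}$ cocycle.
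\end{prop}

\begin{proof}
Adding a constant to $\rho$ preserves the hypothesis, so we assume that $\rho$ is everywhere large. Give each orbit its word metric. On an orbit, $\alpha$ defines a map $f$ to $\Sigma$ with $f(x\cdot\gamma)=f(x)\alpha(x,\gamma)$, unique up to left translation. All the constructions below commute with these translations. We use two facts from \cite[Section 4]{KST}: a locally finite Borel graph has a Borel maximal independent set, and a Borel graph of bounded degree has a finite Borel colouring.

\emph{Step 1: a nerve.}
Choose a Borel set of \emph{vertices} that is maximal in each orbit for the condition $\dist(v,v')\ge\frac1{100}\min(\rho(v),\rho(v'))$. Join two vertices if $\dist(v,v')\le\frac1{10}\min(\rho(v),\rho(v'))$, and let $\mathcal N$ be the resulting flag complex. The function $\rho$ is comparable at adjacent vertices. The degrees are bounded, because nilpotent groups are doubling. Colour the vertices with $N>\kappa$ colours, adjacent ones differently.

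Normalising the functions $(\rho(v)/50-\dist(\cdot,v))_+$ to have sum $1$ gives a map $\varphi:X\to\mathcal N$. If $x$ and $x'$ are neighbours in the Cayley graph, then $\varphi(x)$ and $\varphi(x')$ lie in a common simplex, and in barycentric coordinates
\begin{equation}\label{E:phi}
|\varphi(x)-\varphi(x')|_1\le C/\rho(x).
\end{equation}

\emph{Step 2: a map on the $(\kappa-1)$-skeleton.}
We define a map $\Phi$ from this skeleton to $L$ such that
\begin{equation}\label{E:Phi}
\dist(\Phi(y),\Phi(y'))\le C\big(1+\rho(v)|y-y'|_1\big)
\end{equation}
whenever $y$ and $y'$ lie in a simplex of $\mathcal N$ containing $v$. A skeleton of positive dimension of a simplex is quasiconvex. So it suffices to prove \eqref{E:Phi} on each simplex of dimension at most $\kappa-1$. For adjacent vertices the hypothesis gives $\dist(f(v),f(v'))\le C\rho(v)$. In case (a) we put $\Phi(v)=f(v)$ and send the edges to geodesics.

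In case (b) we treat the vertices one colour at a time. Choose $\Phi(v)\in\Sigma$ within $C\rho(v)$ of $f(v)$, so that $\pi\Phi(v)$ is at distance at least $\e\rho(v)$ from the affine span of the images under $\pi\Phi$ of any $c-2$ or fewer neighbours already treated. This is possible for a fixed small $\e$: a bounded number of slabs of width $2\e\rho(v)$ cannot cover a ball of radius $\rho(v)$ in $\Z^c$.

The points $\pi\Phi(v)$ then realise each simplex of dimension at most $c-2$ as an affine simplex in $\R^c$, uniformly bi-Lipschitz to a regular one of side $\rho(v)$. By induction on the dimension, Lemma \ref{L:extension} extends $\Phi$ as a coarsely Lipschitz section over each of these simplices. This gives \eqref{E:Phi}.

In both cases we let $\Phi$ on a simplex depend only on the ordered tuple of its values at the vertices, equivariantly under $\Sigma$. There are countably many such tuples, so the construction is Borel.

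\emph{Step 3: projecting to the skeleton.}
Index barycentric coordinates by colours. For $u\in[1,2]^N$ and $y\in\mathcal N$ put $z_i=u_iy_i$. Let $z_{(1)}\ge z_{(2)}\ge\cdots$ be these numbers in decreasing order, and let $g_u(y)=z_{(1)}-z_{(\kappa+1)}$. When $g_u(y)>0$, let $\Pi_u(y)$ be the point with coordinates proportional to $(z_i-z_{(\kappa+1)})_+$. It lies in the $(\kappa-1)$-skeleton of the smallest simplex containing $y$. Within a simplex,
\begin{equation}\label{E:Pi}
|\Pi_u(y)-\Pi_u(y')|_1\le C\min\big(1,\ |y-y'|_1/g_u(y)\big).
\end{equation}

Now fix $y$ and let $u$ be uniformly distributed. We have $z_{(1)}\ge1/N$. If $g_u(y)\le\delta\le1/(2N)$, then there are $\kappa+1$ indices with $y_i\ge1/(4N)$ whose $z_i$ lie within $\delta$ of each other. These $z_i$ are independent, with densities at most $4N$. Hence $\mathbb P_u(g_u(y)\le\delta)\le C\delta^\kappa$. With $p=\kappa+\theta$ we get
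\begin{equation}\label{E:avg}
\E_u\min\big(\rho,1/g_u(y)\big)^p\le C+C\int_1^\rho r^{p-1-\kappa}\,\dd r\le C\rho^\theta .
\end{equation}

Put $F=\Phi\circ\Pi_u\circ\varphi$. For neighbours $x,x'$, the estimates \eqref{E:phi}, \eqref{E:Phi} and \eqref{E:Pi} give
\[
\dist(F(x),F(x'))\le C+C\min\big(\rho(x),1/g_u(\varphi(x))\big).
\]
By \eqref{E:avg} and Fubini's theorem, we can fix $u$ such that $F$ is defined almost everywhere and the right side is in $\Lp^p(X)$. Choose $b(x)\in\Sigma$ measurably at bounded distance from $f(x)^{-1}F(x)$. Then $b(x)^{-1}\alpha(x,\gamma)b(x\cdot\gamma)$ has length at most $C+C\dist(F(x),F(x\cdot\gamma))$, so it is an $\Lp^p$ cocycle.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem \ref{T:exact}]
Take the groups $\G$, $\La$ of Section \ref{S:groups} with $c=k+1$. They have class $s$, and $b_k(\La)<b_k(\G)$ by Lemma \ref{L:betti}. By Proposition \ref{P:obstruction} they are not $\Lp^p$-ME for $p\ge k(s+k-1)/(k+1)$.

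Conversely, let $0<\theta<(s-2)k/(k+1)$ and take the coupling of Proposition \ref{P:tubes}. Apply Proposition \ref{P:gauge}(b) to each of its two cocycles. As explained in Section \ref{SS:ME}, this amounts to changing the two fundamental domains independently. The result is an $\Lp^{k+\theta}$ coupling. Since
\[
k+\frac{(s-2)k}{k+1}=\frac{k(s+k-1)}{k+1},
\]
every exponent below the threshold is obtained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Let $0<\theta<(s-2)(c-1)/c$. By Proposition \ref{P:tubes}, the groups $\G^+$ and $\La^+$ are $\Lp^\theta$-OE. By Proposition \ref{P:gauge}(a), applied to both cocycles, they are $\Lp^{2+\theta}$-ME. Taking $c$ large, we can choose $\theta$ as close to $s-2$ as we wish.

Multiplying both groups by $\Z^{k-2}$ preserves these relations and the class. By the K\"unneth formula and Lemma \ref{L:betti}(2),
\[
b_k(\G^+\times\Z^{k-2})-b_k(\La^+\times\Z^{k-2})\ge b_2(\G^+)-b_2(\La^+)>0 .\qedhere
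\]
\end{proof}

\end{document}
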